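\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\title[Pointwise Gysin formul\ae{} via the universal connection]{A short proof of the pointwise Gysin formul\ae{} via the universal connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}_{\rho}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\begin{abstract}
Let $(E,h)$ be a Hermitian holomorphic vector bundle. Diverio and Fagioli proved that the Darondeau--Pragacz formula, which computes push-forwards of characteristic classes from a flag bundle of $E$, remains true for Chern forms. We give a short proof of their theorem, in which no curvature tensor and no fiber integral is computed. A reflection shows that the two sides agree for the tautological bundle of a Grassmannian, and an explicit matrix shows that every unitary connection is locally a pull-back of that bundle. The argument is valid for arbitrary unitary connections over smooth manifolds.
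\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold and let $(E,h)\to X$ be a Hermitian holomorphic vector bundle of rank $r$. For a sequence $\rho$ of integers $0=\rho_0<\rho_1<\cdots<\rho_m=r$, let $\pi\colon\FF(E)\to X$ be the bundle of flags of subspaces with these dimensions, and let $d_\rho$ be the complex dimension of its fibers. The tautological flag $0=U_{\rho,0}\subset\cdots\subset U_{\rho,m}=\pi^*E$ yields line bundles
$$
Q_{\rho,j}=\det(U_{\rho,m-j+1}/U_{\rho,m-j}),\qquad 1\le j\le m.
$$
We write $\Xi_{\rho,j}$ for the first Chern form of the metric that $h$ induces on $Q_{\rho,j}$.

Fix an integer $k\ge0$ and a homogeneous complex polynomial $F$ of degree $d_\rho+k$ in $m$ variables. The Gysin formula of Darondeau and Pragacz \cite{DP17} provides an explicit polynomial $\Phi$, depending only on $\rho$ and $F$, such that
\begin{equation}\label{eq:classes}
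\pi_*F\bigl(c_1(Q_{\rho,1}),\dots,c_1(Q_{\rho,m})\bigr)=\Phi\bigl(c_\bullet(E)\bigr)
\end{equation}
in cohomology. It is written out in Formula \eqref{eq:Phi} below. Our purpose is to give a simpler proof of the following refinement, due to Diverio and Fagioli \cite[Main Theorem and Theorem 3.5]{DF22}, where $\pi_*$ is integration along the fibers.

\begin{mainthm*}
As differential forms on $X$,
$$
\pi_*F(\Xi_{\rho,1},\dots,\Xi_{\rho,m})=\Phi\bigl(c_\bullet(E,h)\bigr).
$$
\end{mainthm*}

For powers of the tautological form on a projective bundle, this was obtained by Mourougane \cite{Mou04}, Guler \cite{Gul12} and Diverio \cite{Div16}. Finski \cite{Fin20} independently treated certain monomials on complete flag bundles, and Fagioli \cite{Fag22} extended the theorem to the Chern forms of all the quotients $U_{\rho,l}/U_{\rho,l'}$.

The proof in \cite{DF22} has four steps. Demailly's curvature formula is used to split each $\Xi_{\rho,j}$ into a horizontal and a vertical part. The fiber integral is then expanded in the entries of the curvature of $E$, and invariant theory shows it to be a universal polynomial in the Chern forms. Next, \eqref{eq:classes} gives its cohomology class. Finally, as in \cite{Gul12}, the polynomial is identified by testing on sums of ample line bundles and using Zariski density. The extension in \cite{Fag22} also starts from a curvature computation.

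Of these steps we keep only the use of \eqref{eq:classes}. The difference $\Delta$ of the two sides makes sense for any unitary connection, and it commutes with smooth pull-backs. For the tautological bundle of a Grassmannian it is invariant and exact, hence zero (Lemma \ref{lem:grass}). Every unitary connection is locally a pull-back of such a bundle (Lemma \ref{lem:NR}), so $\Delta$ is always zero. Both lemmas are proved in full, and the whole argument takes about a page. In Section \ref{sec:positivity} we observe that the positivity statement deduced in \cite{DF22} does not need Demailly's formula either.

\begin{rem}
The ingredients are classical. Lemma \ref{lem:grass} uses \'E.~Cartan's argument on invariant forms of symmetric spaces \cite{Car29}. Lemma \ref{lem:NR} is the local part of the theorem of Narasimhan and Ramanan \cite{NR61}, and our matrix is a variant of theirs. Verifying an identity on a universal connection is a familiar device in the theory of secondary invariants \cite{CS74}. What we contribute is the observation that these tools suffice for the Main Theorem; we do not know of an earlier proof of it along these lines.

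Two more general theories are related. Freed and Hopkins \cite{FH13} show by invariant theory that every differential form naturally attached to a connection is a Chern--Weil form. Equivariant localization in families also gives identities for fiber integrals; see \cite{Bis86} and, for bundles of complete flag manifolds, \cite[\S 9]{Cha98}, where the curvature is again split into horizontal and vertical parts. Neither theory is needed here.
\end{rem}

\section{Flag bundles and their connections}

By a \emph{unitary bundle} we mean a smooth Hermitian vector bundle $E$ of rank $r$ over a smooth manifold $X$, together with a connection $\nabla$ preserving the metric. Its Chern forms are given by $\sum_j c_j(E,\nabla)=\det\bigl(\Id+\frac{i}{2\pi}\nabla^2\bigr)$. The flag bundle $\pi\colon\FF(E)\to X$ and the subbundles $U_{\rho,j}\subset\pi^*E$ are defined as before. The fibers of $\pi$ are compact and carry their complex orientation, so $\pi_*$ is defined as well.

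Let $p_j$ be the orthogonal projection of $\pi^*E$ onto
$$
V_j:=U_{\rho,m-j+1}\cap U_{\rho,m-j}^{\perp}.
$$
We equip $V_j$ with the connection $\nabla_j:=p_j\circ\pi^*\nabla$, and we set
\begin{gather*}
\Xi_{\rho,j}:=\frac{i}{2\pi}\Tr\nabla_j^2,\\
\Delta(E):=\pi_*F(\Xi_{\rho,1},\dots,\Xi_{\rho,m})-\Phi\bigl(c_\bullet(E,\nabla)\bigr).
\end{gather*}
Thus $\Delta(E)$ is a $2k$-form on $X$.

\begin{rem}\label{rem:chern}
If $E$ is holomorphic and $\nabla$ is its Chern connection, these $\Xi_{\rho,j}$ are the forms of the introduction. Indeed, for a holomorphic subbundle $W'$ of a Hermitian holomorphic bundle $W$, the Chern connections of $W'$ and of $W/W'\simeq (W')^\perp$ are the orthogonal projections of the Chern connection of $W$ \cite[Chapter V, \S 14]{Dem12}. Applying this to $U_{\rho,m-j+1}\subset\pi^*E$ and then to $U_{\rho,m-j}\subset U_{\rho,m-j+1}$, we see that $\nabla_j$ is the Chern connection of $U_{\rho,m-j+1}/U_{\rho,m-j}\simeq V_j$. The trace of its curvature is the curvature of the determinant $Q_{\rho,j}$.
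\end{rem}

\begin{lem}\label{lem:natural}
Let $f\colon X'\to X$ be smooth, and let $E'\to X'$ and $E\to X$ be unitary bundles with $E'\simeq f^*E$, the isomorphism preserving metrics and connections. Then $\Delta(E')=f^*\Delta(E)$.
\end{lem}

\begin{proof}
The isometries $E'_x\to E_{f(x)}$ carry flags to flags and define a map $\hat f\colon\FF(E')\to\FF(E)$ over $f$. They respect orthogonal projections and connections, so that $(V'_j,\nabla'_j)\simeq\hat f^*(V_j,\nabla_j)$ and $\Xi'_{\rho,j}=\hat f^*\Xi_{\rho,j}$. In a local trivialization of $E$ and the induced one of $E'$ we have $\hat f=f\times\Id$, whence $\pi'_*\hat f^*=f^*\pi_*$. Finally, $c_j(E',\nabla')=f^*c_j(E,\nabla)$.
\end{proof}

\subsection{The formula in cohomology}
We recall the definition of $\Phi$, although its shape plays no role in the proof. Divide $\{1,\dots,r\}$ into the blocks
$$
B_j=\{\lambda: r-\rho_{m-j+1}<\lambda\le r-\rho_{m-j}\},\qquad 1\le j\le m,
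$$
and put $\ell_\lambda=r-q$ if $\lambda$ is the $q$-th smallest element of its block. Let
$$
\tilde F(t_1,\dots,t_r)=F\Bigl(-\sum_{\lambda\in B_1}t_\lambda,\dots,-\sum_{\lambda\in B_m}t_\lambda\Bigr),
$$
and define the Segre polynomials $s_\nu$ by $\sum_{\nu\ge0}s_\nu z^\nu=(1+c_1z+\cdots+c_rz^r)^{-1}$. Then
\begin{equation}\label{eq:Phi}
\Phi(c_1,\dots,c_r):=[t_1^{\ell_1}\cdots t_r^{\ell_r}]\Biggl(\tilde F(t)\prod_{\lambda<\mu}(t_\lambda-t_\mu)\prod_{\lambda=1}^r\sum_{\nu\ge0}\frac{s_\nu}{t_\lambda^{\nu}}\Biggr),
\end{equation}
where the bracket extracts the coefficient of the monomial it contains. Since $\sum\ell_\lambda=d_\rho+\binom r2$, the polynomial $\Phi$ is homogeneous of degree $2k$ when $\deg c_j=2j$. It does not depend on the dimension of the base.

\begin{thm}[{\cite[Proposition 1.2]{DP17}}]\label{thm:DP}
For an algebraic vector bundle $E$ of rank $r$ over a smooth complex projective variety $X$, Formula \eqref{eq:classes} holds in $H^{2k}(X,\C)$, with $\Phi$ given by \eqref{eq:Phi}.
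\end{thm}

This statement involves no metric. It is the same cohomological input as in \cite{DF22}, and we need it only when $X$ is a Grassmannian.

\section{Pointwise Gysin formul\ae{} from the Grassmannian}

Let $\GG=\GG_r(\C^N)$ be the Grassmannian of $r$-planes in $\C^N$, and let $\gamma\subset\GG\times\C^N$ be its tautological bundle. We give $\gamma$ the standard metric and its Chern connection, which is $d$ followed by orthogonal projection onto $\gamma$.

\begin{lem}\label{lem:grass}
We have $\Delta(\gamma)=0$.
\end{lem}

\begin{proof}
Chern forms represent Chern classes, and integration along the fibers induces the Gysin map. So $\Delta(\gamma)$ is closed, and its class vanishes by Theorem~\ref{thm:DP}. If $k=0$ we are done. Otherwise $\Delta(\gamma)=d\eta$, where $\eta$ has degree $2k-1$.

Every $g\in U(N)$ gives an isomorphism of unitary bundles $\gamma\simeq g^*\gamma$, so $g^*\Delta(\gamma)=\Delta(\gamma)$ by Lemma \ref{lem:natural}. After averaging $\eta$ over $U(N)$, we may therefore assume that $\eta$ is invariant too.

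Given $W\in\GG$, let $g\in U(N)$ be $\Id$ on $W$ and $-\Id$ on $W^\perp$. The planes near $W$ are the graphs of the linear maps $Z\colon W\to W^\perp$, and in this chart $g$ is $Z\mapsto-Z$. Hence
$$
\eta_W=(g^*\eta)_W=(-1)^{2k-1}\eta_W .
$$
Thus $\eta=0$, and $\Delta(\gamma)=0$.
\end{proof}

\begin{lem}[cf.\ \cite{NR61}]\label{lem:NR}
Let $E\to X$ be a unitary bundle. Every point of $X$ has a neighborhood $\Omega$ with a smooth map $f\colon\Omega\to\GG_r(\C^N)$, for some $N$, such that $E|_\Omega\simeq f^*\gamma$ as unitary bundles.
\end{lem}

\begin{proof}
In a local orthonormal frame $\nabla=d+A$, where $A$ is a $1$-form with values in the skew-Hermitian matrices. Expanding $A$ in real coordinates and in a real basis of these matrices, we can write
$$
A=\frac1L\sum_{a=1}^L\varphi_a\,K_a\,dy_a ,
$$
with smooth real functions $\varphi_a,y_a$ and \emph{constant} skew-Hermitian matrices $K_a$. Shrink $\Omega$ so that the $\varphi_a$ are bounded, and rescale the $K_a$ so that $|\varphi_a|<1$. Consider the smooth $r\times r$ matrices
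$$
M_{a,\pm}:=\sqrt{\frac{1\pm\varphi_a}{2L}}\;\exp(\pm y_aK_a).
$$
The exponentials are unitary. Hence, with $\dagger$ denoting the conjugate transpose,
$$
M_{a,\pm}^\dagger M_{a,\pm}=\frac{1\pm\varphi_a}{2L}\Id,\qquad
M_{a,\pm}^\dagger\,dM_{a,\pm}=\pm\frac{d\varphi_a}{4L}\Id\pm\frac{1\pm\varphi_a}{2L}K_a\,dy_a .
$$
Stack these $2L$ blocks into one $N\times r$ matrix $M$, where $N=2Lr$. Summing over $a$ and over both signs gives
$$
M^\dagger M=\Id,\qquad M^\dagger dM=A.
$$
Let $f(x)\subset\C^N$ be the image of $M(x)$. By the first identity, $f$ is a smooth map to $\GG_r(\C^N)$, the matrix $M$ is an isometry from $E|_\Omega=\Omega\times\C^r$ onto $f^*\gamma$, and $MM^\dagger$ is the orthogonal projection onto $f^*\gamma$. By the second, every section $v$ of $E|_\Omega$ satisfies
$$
MM^\dagger d(Mv)=M(dv+Av)=M\,\nabla v .
$$
So $M$ preserves the connections as well.
\end{proof}

\subsection{Main result}
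By Remark \ref{rem:chern}, the Main Theorem is the special case of the following statement in which $\nabla$ is a Chern connection.

\begin{thm}\label{thm:main}
For every unitary bundle $(E,\nabla)$ of rank $r$ over a smooth manifold, every sequence $\rho$, and every homogeneous complex polynomial $F$ of degree $d_\rho+k$ in $m$ variables,
$$
\pi_*F(\Xi_{\rho,1},\dots,\Xi_{\rho,m})=\Phi\bigl(c_\bullet(E,\nabla)\bigr),
$$
where $\Phi$ is given by \eqref{eq:Phi}.
\end{thm}

\begin{proof}
Near any point, take $f\colon\Omega\to\GG$ as in Lemma \ref{lem:NR}. By Lemmas \ref{lem:natural} and~\ref{lem:grass}, we have $\Delta(E)|_\Omega=f^*\Delta(\gamma)=0$.
\end{proof}

\begin{rem}
Holomorphic pull-backs of $\gamma$ are Griffiths seminegative, so in general $f$ cannot be holomorphic, even when $E$ is. This is the reason for defining $\Delta$ over smooth manifolds.
\end{rem}

\begin{rem}
The same proof gives \cite[Theorem A]{Fag22}. Replace $F(\Xi_{\rho,\bullet})$ by any weighted homogeneous polynomial in the Chern forms of the bundles $U_{\rho,l}\cap U_{\rho,l'}^\perp\simeq U_{\rho,l}/U_{\rho,l'}$, $l'<l$, with their projected connections. Remark~\ref{rem:chern} and Lemma \ref{lem:natural} apply to these bundles unchanged. The corresponding $\Phi$ is again supplied by \cite[Proposition 1.2]{DP17}, which allows any $\tilde F$ that is symmetric within each block.
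\end{rem}

\section{Application to Griffiths semipositive bundles}\label{sec:positivity}

A Hermitian holomorphic bundle $(E,h)$ is \emph{Griffiths semipositive} if its Chern curvature $\Theta$ satisfies $\langle\Theta(\tau,\bar\tau)v,v\rangle_h\ge0$ for all $x\in X$, $\tau\in T^{1,0}_xX$ and $v\in E_x$. For a partition $\sigma=(\sigma_1,\dots,\sigma_k)$ of $k$ with $r\ge\sigma_1\ge\cdots\ge\sigma_k\ge0$, let $S_\sigma=\det(c_{\sigma_p+q-p})_{1\le p,q\le k}$, where $c_0=1$ and $c_j=0$ for $j\notin[0,r]$. These \emph{Schur polynomials} are a basis of the polynomials of weighted degree $2k$ in $c_1,\dots,c_r$.

Griffiths' conjecture \cite{Gri69} predicts that positivity of $(E,h)$ passes to the Schur forms $S_\sigma(E,h)$. A recent preprint of Du \cite{Du26} gives counterexamples in every rank $r\ge9$. The combinations below are nevertheless positive. This section is not used in the proof of the Main Theorem.

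\begin{cor}[{\cite[Main Application]{DF22}}]
Let $(E,h)$ be Griffiths semipositive, and let $a_1\ge\cdots\ge a_m\ge0$. Then the $(k,k)$-form
$$
\pi_*(a_1\,\Xi_{\rho,1}+\cdots+a_m\,\Xi_{\rho,m})^{d_\rho+k}
$$
is strongly positive, and it is a linear combination of Schur forms of $(E,h)$ with nonnegative coefficients.
\end{cor}

\begin{proof}
With $a_{m+1}=0$, we have
$$
\sum_{j=1}^m a_j\,\Xi_{\rho,j}=\sum_{j=1}^m(a_j-a_{j+1})\,c_1(\pi^*E/U_{\rho,m-j},h).
$$
Pull-backs and quotients of Griffiths semipositive bundles are Griffiths semipositive \cite[Chapter VII, \S 6]{Dem12}, so this $(1,1)$-form is semipositive. As in \cite{DF22}, its powers and their push-forwards are then strongly positive \cite[Chapter III, \S 1]{Dem12}.

By the Main Theorem, the push-forward equals $\sum_\sigma b_\sigma S_\sigma(E,h)$, with coefficients independent of $(E,h)$ and $X$. We find their signs by the classical device of integrating over Schubert varieties (cf.\ \cite{FL83}). Take $E=\gamma^\vee$ over $\GG_r(\C^{r+k})$. It is Griffiths semipositive, being a quotient of a trivial bundle with constant metric. By Giambelli's formula and the duality of Schubert classes \cite[Chapter 1, \S 5]{GH78}, there are $k$-dimensional Schubert varieties $Y_\sigma$ with $\int_{Y_\sigma}S_{\sigma'}(\gamma^\vee)=\delta_{\sigma\sigma'}$. Hence $b_\sigma$ is the integral over $Y_\sigma$ of a strongly positive form, and $b_\sigma\ge0$.
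\end{proof}

\end{document}
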